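\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ta}{\tilde\alpha}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Local rigidity of generic restrictions]{Local rigidity of generic restrictions of split Cartan actions: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of local differentiable rigidity for generic higher-rank restrictions of split Cartan actions on compact quotients of simple Lie groups, including the indefinite orthogonal and unitary groups. In the dynamical part, the stable foliations of a perturbation are turned into actions of unipotent groups on an auxiliary manifold, and the conjugacy is obtained as an orbit. In the algebraic part we show that these actions generate an action of the ambient group. Schur multipliers, periodic cycle functionals and normal forms are not used.
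\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the theorem of Z.~Wang \cite{W} that generic restrictions of split Cartan actions on $SO^+(m,n)/\Gamma$ and $SU(m,n)/\Gamma$, $m\ge n\ge3$, are locally differentiably rigid. The proof is the same for all simple groups of higher rank, and it requires only $C^1$ closeness.

A.~Katok and R.~Spatzier \cite{KS97} proved local rigidity of Weyl chamber flows, which are Anosov. For partially hyperbolic restrictions, D.~Damjanovi\'c and A.~Katok \cite{DK1,DK2} introduced a geometric method. They reduce the conjugacy problem to a cocycle problem over the perturbed action, evaluate the cocycle on cycles made of pieces of Lyapunov leaves, and control the cycles by a presentation of $SL(n,\RR)$. The method was extended to other split groups in \cite{D} and to orthogonal and unitary groups in \cite{W}, most of which is occupied by the computation of the relations.

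K.~Vinhage \cite{V} removed those computations and proved the theorem in the generality stated below. He starts from Deodhar's description of the universal central extension \cite{De}, puts a topology on the Schur multiplier, and shows that it has no nontrivial continuous characters. Vinhage and Wang \cite{VW} went on to non-generic restrictions and twisted examples. The proof in \cite{V} is the simplest earlier one known to us. It retains the rest of the geometric method: H\"older regularity of the leaf conjugacy, periodic cycle functionals, a correspondence between the cycles of the two actions, a separate proof that the resulting semiconjugacy is injective, superrigidity, and non-stationary normal forms.

We dispense with all of these steps. The argument has three points.
\begin{enumerate}
\item[(i)] Consider pairs of points on a common neutral leaf. Move the first point along a perturbed stable leaf and the second along an algebraic one. This defines actions of the maximal unipotent subgroups on the manifold of pairs.
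\item[(ii)] These actions generate a central extension of the ambient group $G$. Its kernel commutes with a transitive group, so it has locally compact closure, and this forces it to be trivial. Thus $G$ acts, and one of its orbits is the graph of the conjugacy.
\item[(iii)] An equicontinuous family of smooth maps commuting with a contraction has bounded derivatives of every order. This elementary fact takes the place of normal forms.
\end{enumerate}

Section \ref{sec:setting} contains the statements and credits the ideas taken from earlier work. In Section \ref{sec:foliations} we describe the perturbed foliations and state the algebraic result behind (ii). Section \ref{sec:proofs} proves the rigidity theorems. The algebraic result is proved in Section \ref{sec:algebra}, which does not involve dynamics.

\section{Setting and results}\label{sec:setting}

\subsection{Generic restrictions of split Cartan actions}
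Let $G_0$ be a connected Lie group with finite center whose Lie algebra $\mf g$ is simple and of real rank at least two. Let $\Gamma_0\subset G_0$ be a cocompact lattice. We write
\[
X=G_0/\Gamma_0=G/\Gamma,
\]
where $G$ is the \emph{universal cover} of $G_0$ and $\Gamma$ is the preimage of $\Gamma_0$. Let $A=\exp\mf a$ be a maximal split Cartan subgroup of $G$, which we identify with $\mf a$, and let
\[
\mf g=\mf y\oplus\bigoplus_{\chi\in\Phi}\mf g_\chi
\]
be the restricted root decomposition. The connected subgroup $Y$ with Lie algebra $\mf y$ is closed, and $Y=A\times M$ with $\Ad M$ compact. We use a right-invariant metric on $G$ which is $\Ad M$-invariant and makes the above decomposition orthogonal. The \emph{Lyapunov hyperplanes} are the kernels of the roots.

\begin{definition}
A plane $\PP\subset\mf a$ is in \emph{general position} if distinct Lyapunov hyperplanes meet it in distinct lines. Let $B\cong\ZZ^k\times\RR^\ell$ be a closed subgroup of $A$ containing a lattice $\LL$ of such a plane. The action $\alpha_0$ of $B$ on $X$ by left translations is called a \emph{generic restriction}.
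\end{definition}

We write $B$ additively. Closeness of actions, and of homomorphisms defined on $B$, means uniform closeness on a fixed compact generating set.

\subsection{Formulation of results}

\begin{theorem}[Differentiable rigidity]\label{th:main}
Let $\alpha_0$ be a generic restriction, and let $\ta$ be a $C^1$ action of $B$ sufficiently $C^1$-close to $\alpha_0$. Then there are a continuous homomorphism $i:B\to Y$ close to the inclusion and a homeomorphism $\Psi$ of $X$ close to the identity such that
\[
\ta(b)\Psi(x)=\Psi(i(b)x)\qquad(b\in B,\ x\in X).
\]
If $\ta$ is $C^\infty$, then $\Psi$ is a $C^\infty$ diffeomorphism.
\end{theorem}

For $G_0=SO^+(m,n)$ or $SU(m,n)$ the image of $Y$ in $G_0$ lies in the group called $Y_X$ in \cite{W}. So Theorem \ref{th:main} contains \cite[Theorem 1]{W}, where $C^2$ closeness is assumed.

A \emph{cocycle} over $\ta$ with values in a group $H$ is a continuous map $\beta:B\times X\to H$ such that $\beta(b+b',x)=\beta(b,\ta(b')x)\beta(b',x)$. We do not need cocycle rigidity to prove Theorem \ref{th:main}, but it follows by the same method.

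\begin{theorem}[Cocycle rigidity for perturbations]\label{th:cocycle}
Let $\ta$ be a $C^1$ action as in Theorem \ref{th:main}, let $H$ be a connected Lie group with a bi-invariant metric, and fix a H\"older exponent. Let $\beta$ be an $H$-valued cocycle over $\ta$ such that the maps $\beta(b,\cdot)$, for $b$ in the generating set, have sufficiently small H\"older constants. Then
\[
\beta(b,x)=T(\ta(b)x)\,s(b)\,T(x)^{-1}
\]
for a homomorphism $s:B\to H$ and a continuous map $T:X\to H$. The map $T$ tends uniformly to $e$ as the H\"older constants tend to zero.
\end{theorem}

The first assertion of \cite[Theorem 2]{W} is worded without a smallness hypothesis. Its proof uses one, and the corresponding theorem in \cite{V} assumes one. We make no claim about large cocycles.

\subsection{Comments on the proof}
The theorems themselves are not new, and several ingredients have predecessors. Starting from the leaf conjugacy and working with stable holonomies is the idea of \cite{DK1,DK2}. Lyapunov foliations are lifted to group actions on a principal bundle, in a different setting, in \cite{DSVX}. The use of degree theory to preserve transitivity is as in \cite{GPS}. The centrality proof in Section \ref{sec:central} is the argument of Steinberg \cite{St} and Deodhar \cite{De}, shortened for our situation. Playing perfectness against the splitting of circle extensions is Vinhage's idea \cite{V}. The smoothness proof follows the outline of \cite{KS97}, with a rescaling in the manner of Zalcman \cite{Z} and a mollification in the manner of Bochner and Montgomery \cite{BM}. What we add is the manifold of pairs, on which the conjugacy is an orbit, the resulting short route to local compactness, and the use of Lemma \ref{le:bound} in place of normal forms.

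Besides textbook Lie theory and topology, we quote the stability theory of \cite{HPS}, property (T), the Howe--Moore theorem, Bargmann's theorem on local cocycles, and a regularity theorem from \cite{KS94}. Each is stated where it is used.

\section{Stable foliations and unipotent lifts}\label{sec:foliations}

\subsection{Preliminaries}
Choose a finite set $F\subset\LL$ with one point in each component of $\PP\setminus\bigcup\ker\chi$. Choose $\lambda>0$ such that $|\chi(a)|\ge2\lambda$ for all $\chi\in\Phi$ and $a\in F$. For $a\in F$ let
\[
\mf u_a=\bigoplus_{\chi(a)<0}\mf g_\chi,\qquad U_a=\exp\mf u_a .
\]
For an indivisible root $\chi$ let $U_\chi=\exp(\mf g_\chi+\mf g_{2\chi})$. These \emph{root subgroups} generate $G$, and each $U_a$ is generated by those it contains. General position has two consequences.
\begin{enumerate}
\item[(G1)] Any two non-proportional roots are both negative at some $a\in F$.
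\item[(G2)] Let $\chi$ be an indivisible root and $0\ne t\in\PP\cap\ker\chi$. Only multiples of $\chi$ vanish at $t$. Put $\mf v^\pm=\bigoplus_{\pm\psi(t)>0}\mf g_\psi$ and $V^\pm=\exp\mf v^\pm$. Then $U_\chi$ and $U_{-\chi}$ normalize $V^\pm$, and each of the four groups $U_\chi V^\pm$, $U_{-\chi}V^\pm$ equals $U_a$ for some $a\in F$.
\end{enumerate}

We write $p\approx q$ if the distance from $p$ to $q$ tends to zero with the $C^1$ size of the perturbation. The convergence is understood to be uniform in the base point in $X$ or $G$, and uniform on compact sets in all other parameters.

Translation by $a\in F$ is normally hyperbolic to the smooth foliation by $Y$-orbits, and is isometric along it. The theory of Hirsch, Pugh and Shub \cite[\S\S5--7]{HPS} (see also \cite[\S\S2, 5]{PSW}) gives the following for small perturbations.
\begin{enumerate}
\item[(H1)] For $a\in F$, the map $\ta(a)$ has a strong stable foliation $\widetilde W_a$, whose leaves it contracts by a factor $e^{-\lambda}$ or better. The local leaves are $C^1$ discs, or $C^\infty$ discs if $\ta$ is $C^\infty$, and depend continuously on the base point in the corresponding topology. They converge in $C^1$ to discs in the $U_a$-orbits as the perturbation tends to zero. Given $\mu\in(0,\lambda]$, for small enough perturbations $x'\in\widetilde W_a(x)$ if and only if $d(\ta(na)x,\ta(na)x')=O(e^{-\mu n})$.
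\item[(H2)] Fix $a_0\in F$. There is a homeomorphism $h\approx\id$ of $X$ such that $h^{-1}\ta(a_0)h(x)=\nu(x)x$ with $\nu(x)\in Y$ and $\nu(x)\approx a_0$. It maps the $Y$-orbits to the leaves of a foliation with uniformly $C^1$ leaves, whose tangent spaces are $\approx\mf y$.
\end{enumerate}
By the last assertion of (H1), all the maps $\ta(b)$ preserve $\widetilde W_a$.

\subsection{The stable foliations of the perturbation}
We lift $h$, and the maps $\ta(b)$ for $b$ in the generating set, to $G$, choosing the lifts near the identity and near translation by $b$ respectively. The lifts commute with right multiplication by $\Gamma$. They define an action of $B$, since a deck transformation near the identity is trivial. On $G$ put
\[
\alpha(b)=h^{-1}\ta(b)h,\qquad W_a(x)=h^{-1}\widetilde W_a(hx).
\]

\begin{lemma}\label{le:leaves}
For sufficiently small perturbations the following hold.
\begin{enumerate}
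\item $\alpha(b)x=\nu(b,x)x$ for all $b\in B$, where $\nu(b,x)\in Y$ and $\nu(b,x)\approx b$.
\item For $a\in F$ and $u\in U_a$, the leaf $W_a(x)$ meets $Yux$ in exactly one point $w_a(u,x)$. The map $w_a$ is continuous, and $w_a(u,x)\approx ux$.
\item If $a,b\in F$ and $u\in U_a\cap U_b$, then $w_a(u,x)=w_b(u,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Omega_a=U_{-a}YU_a$ is open in $G$ and is invariant under left and right multiplication by $Y$. The three factors of an element of $\Omega_a$ are unique and depend continuously on it. Suppose that (1) is known for some $a\in F$. For $x,x'\in G$ put
\[
\xi_n=\bigl(\alpha(na)x'\bigr)\bigl(\alpha(na)x\bigr)^{-1}=\nu(na,x')\,\xi_0\,\nu(na,x)^{-1}.
\]
If $\xi_0=u'yu\in\Omega_a$, the outer factors of $\xi_n$ are the conjugates of $u'$ by $\nu(na,x')$ and of $u$ by $\nu(na,x)$. Conjugation by $\nu(a,\cdot)$ uniformly expands $U_{-a}$ and contracts $U_a$. So if $\xi_n$ stays in a compact subset of $\Omega_a$ as $n\to+\infty$, then $\xi_0\in YU_a$. If it does so as $n\to-\infty$, then $\xi_0\in U_{-a}Y$.

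(1) By (H2) this observation applies to $a=a_0$. Take $x'=\alpha(b)x$ with $b$ in the generating set. Since the action is abelian, $\xi_n\approx b$ uniformly in $n\in\ZZ$. Hence $\xi_0\in Y$. This proves (1) for generators, and therefore for all $b$.

(2) If $x'\in W_a(x)$ then $\xi_n\to e$, so $W_a(x)\subset YU_ax$. Suppose two points of $W_a(x)$ lie in the same $Y$-orbit. Their images under $\alpha(na)$ approach each other and, by (1), remain in a common orbit of the closed subgroup $Y$. For large $n$, the map $h$ sends these images into one small plaque of the foliation in (H2) and into one local leaf of $\widetilde W_a$. These two discs make a definite angle, so the points coincide. This proves uniqueness.

Let $D$ be a small closed ball about $e$ in $U_a$. By (H1), the local leaf of $W_a$ at $x$ has a parametrization $j_x(u)\approx ux$, $u\in D$, continuous in $(u,x)$. The $U_a$-factor of $j_x(u)x^{-1}\in YU_a$ is $\approx u$. By Brouwer's theorem it takes every value in the ball $D'$ of half the radius. Thus for $u\in D'$ the point $w_a(u,x)$ exists, lies in the local leaf, and is $\approx ux$. It is continuous in $(u,x)$ by uniqueness and compactness of $D$. By (1) and invariance of $W_a$,
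\begin{equation}\label{eq:equiv}
\alpha(b)\,w_a(u,x)=w_a\bigl(\nu(b,x)\,u\,\nu(b,x)^{-1},\ \alpha(b)x\bigr),
\end{equation}
and each side exists if the other does. Taking $b=na$ with $n$ large reduces any compact set of elements $u$ to $D'$. This proves (2).

(3) Fix $N$, independently of the perturbation, such that $b'=Nb-a$ contracts $U_a\cap U_b$. Then so does $\nu(b',\cdot)$. Let $x'=w_a(u,x)$. By \eqref{eq:equiv}, for large $n$ the point $\alpha(nb')x'$ lies in the local $W_a$-leaf of $\alpha(nb')x$. Applying $\alpha(na)$ gives
\[
d\bigl(\ta(nNb)hx,\ \ta(nNb)hx'\bigr)=O(e^{-\lambda n}).
\]
By (H1) with $\mu=\lambda/N$ we get $x'\in W_b(x)$. Since $x'\in Yux$, it equals $w_b(u,x)$.
\end{proof}

\subsection{Unipotent lifts}
For a manifold $Z$, the group $\Homeo(Z)$ carries the topology of locally uniform convergence of maps and their inverses. It is a metrizable topological group.

\begin{definition}
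Let $Z$ be a connected manifold and $\zeta:Z\to G$ a continuous map. A \emph{unipotent lift} is a map $u\mapsto\hat u$ from $\bigcup_{a\in F}U_a$ to $\Homeo(Z)$ which restricts to a continuous action of each $U_a$ and satisfies $\zeta(\hat up)=u\,\zeta(p)$.
\end{definition}

Let $E$ be the group generated by the maps $\hat u$. The formula $\zeta(sp)=\pi(s)\zeta(p)$ defines a surjective homomorphism $\pi:E\to G$.

This homomorphism has a continuous local section. Since $\mf g$ is simple, it has a basis of the form $\Ad(g_j)v_j$ with root vectors $v_j$. Write each $g_j$ as a fixed word in elements of root subgroups, and let $\hat g_j\in E$ be the corresponding product. Then
\begin{equation}\label{eq:section}
\sigma\Bigl(\prod_j g_j\exp(t_jv_j)g_j^{-1}\Bigr)=\prod_j\hat g_j\,\widehat{\exp(t_jv_j)}\,\hat g_j^{-1}
\end{equation}
defines a continuous section $\sigma$ on a compact ball $O$ about $e$, with $\sigma(e)=\id$. The ball and the words do not depend on the lift.

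The next theorem is all the algebra we need. It is proved in Section \ref{sec:algebra}.

\begin{theorem}\label{th:lift}
Given a unipotent lift, let $S\subset\Homeo(Z)$ be a group generated by $E$ and by some homeomorphisms $\eta$, each of which satisfies
\begin{equation}\label{eq:normal}
\eta\,\hat u\,\eta^{-1}=\widehat{yuy^{-1}}\quad\text{for all }u
\end{equation}
with some $y=y(\eta)\in Y$. Suppose that for every $p\in Z$ there is a compact set $Q\subset S$ such that $Qp$ is a neighborhood of $p$. Then $\pi$ is an isomorphism, and $\rho=\pi^{-1}$ is a continuous action of $G$ on $Z$.
\end{theorem}

Under these hypotheses all $S$-orbits are open, so $S$ is transitive on $Z$.

\section{Proof of Theorems \ref{th:main} and \ref{th:cocycle}}\label{sec:proofs}

\subsection{Construction of the conjugacy}
Let
\[
Z=\{(x,z)\in G\times G:\ z\in Yx\},\qquad \zeta(x,z)=z,\qquad \delta(x,z)=zx^{-1}\in Y.
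\]
Here $x$ is a point of the perturbed system and $z$ is a candidate for its algebraic coordinate. For $u\in U_a$ define
\[
\hat u(x,z)=(x',uz),\quad\text{where $x'$ is the unique point of } W_a(x)\cap Yuz .
\]
Explicitly, $x'=w_a(\delta^{-1}u\delta,x)$ with $\delta=\delta(x,z)$. Since $W_a(x')=W_a(x)$, this is an action of $U_a$. By Lemma \ref{le:leaves} it is continuous and $\hat u$ does not depend on $a$. So we have a unipotent lift. The estimate $w_a(u,x)\approx ux$ gives
\begin{equation}\label{eq:drift}
\delta(sp)\approx\delta(p)
\end{equation}
when $s=\hat u$, uniformly for $u$ and $\delta(p)$ in compact sets. By induction, \eqref{eq:drift} holds when $s$ is a word of bounded length with letters in a compact set.

The groups $Y$, $B$ and $\Gamma$ also act on $Z$:
\[
\eta(y)(x,z)=(x,yz),\qquad \bar\alpha(b)(x,z)=(\alpha(b)x,z),\qquad r_\gamma(x,z)=(x\gamma,z\gamma).
\]
It is immediate from the definition of $\hat u$ that $\eta(y)$ satisfies \eqref{eq:normal}, and that $\bar\alpha(b)$ and $r_\gamma$ commute with all $\hat u$ and all $\eta(y)$.

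Let $S$ be generated by $E$ and $\eta(Y)$. We check the hypothesis of Theorem \ref{th:lift}. Every $\eta(Y)$-orbit contains a point $p=(x,x)$, so it suffices to consider such points. By \eqref{eq:drift}, the first coordinate of $\sigma(g)p$ is $\approx gx$ for $g\in O$. By Brouwer's theorem these first coordinates cover a neighborhood of $x$. The group $\eta(Y)$ moves the second coordinate freely, so $Q=\eta(K)\sigma(O)$ works for a large compact set $K\subset Y$.

We obtain a continuous action $\rho$ of $G$ on $Z$ with $\rho(u)=\hat u$. Since $\rho=\sigma$ on $O$, the estimate \eqref{eq:drift} holds for $s=\rho(g)$, uniformly for $g$ in compact sets. By \eqref{eq:normal} the maps
\[
\tau(y)=\rho(y)^{-1}\eta(y)\qquad(y\in Y)
\]
commute with $\rho(G)$. Hence they form an action of $Y$, and $S=\rho(G)\tau(Y)$. They preserve the coordinate $z$. Put $p_0=(e,e)$ and $o(y)=\delta(\tau(y)p_0)$.

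\begin{lemma}\label{le:free}
The map $o:Y\to Y$ is a homeomorphism, with $o(y)\approx y$ and $o^{-1}(y)\approx y$. The action $(g,y)\mapsto\rho(g)\tau(y)$ of $G\times Y$ on $Z$ is simply transitive.
\end{lemma}

\begin{proof}
Since $S$ is transitive on $Z$, the group $\tau(Y)$ is transitive on the fiber $\zeta^{-1}(e)$. The map $\delta$ identifies this fiber with $Y$, and $o$ is the orbit map. The stabilizer is therefore a closed subgroup of dimension zero, so $o$ is a covering. We have $\delta(\eta(y)p_0)=y$, so $o(y)\approx y$ by \eqref{eq:drift}. Applying this along finitely many loops that generate $\pi_1(Y)$ shows that $o$ is surjective on $\pi_1$. Thus $o$ is a homeomorphism and the action is free. Brouwer's theorem gives $o^{-1}(y)\approx y$.
\end{proof}

\begin{lemma}\label{le:small}
A homomorphism from $\Gamma$ to a given Lie group which is sufficiently close to $e$ on a fixed finite generating set is trivial.
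\end{lemma}

\begin{proof}
The group $G$ and its lattice $\Gamma$ have property (T), so $\Gamma$ is finitely generated and has finite abelianization \cite[\S\S1.3, 1.7, 3.5]{BHV}. Suppose nontrivial homomorphisms $\theta_n$ tend to the trivial one. Let $\epsilon_n$ be the maximum of $\|\log\theta_n\|$ on the generators. A subsequence of $\epsilon_n^{-1}\log\theta_n$ converges pointwise to a nonzero homomorphism from $\Gamma$ to a vector space, which is impossible.
\end{proof}

Define $\phi:G\to G$ by
\[
\rho(g)p_0=(\phi(g),g).
\]
The fibers of the first coordinate on $Z$ are the $\eta(Y)$-orbits. Since
\[
\eta(y)\rho(g)\tau(y')p_0=\rho(yg)\tau(yy')p_0,
\]
Lemma \ref{le:free} shows that each of them meets $\rho(G)p_0$ exactly once. So $\phi$ is a continuous bijection, and hence a homeomorphism.

For $\gamma\in\Gamma$ write $r_\gamma p_0=\rho(\gamma)\tau(\theta(\gamma))p_0$ with $\theta(\gamma)\in Y$. As $r_\gamma$ commutes with $S$, the map $\theta$ is a homomorphism. By \eqref{eq:drift},
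\[
o(\theta(\gamma))=\delta\bigl(\rho(\gamma)^{-1}(\gamma,\gamma)\bigr)\approx e.
\]
So $\theta$ is trivial by Lemmas \ref{le:free} and \ref{le:small}. Therefore $\rho(g\gamma)p_0=r_\gamma\rho(g)p_0$, that is, $\phi(g\gamma)=\phi(g)\gamma$. Thus $\phi$ descends to a homeomorphism of $X$, and $\phi\approx\id$ by \eqref{eq:drift}.

In the same way, $\bar\alpha(b)p_0=\tau(i(b))^{-1}p_0$ for a unique $i(b)\in Y$. Then
\[
\bar\alpha(b)\rho(g)p_0=\tau(i(b))^{-1}\rho(g)p_0=\eta(i(b))^{-1}\rho(i(b)g)p_0 .
\]
Comparing first coordinates gives $\alpha(b)\phi(g)=\phi(i(b)g)$. It follows that $i$ is a continuous homomorphism, and $i(b)=\phi^{-1}(\alpha(b)e)\approx b$.

The first assertion of Theorem \ref{th:main} now holds with $\Psi=h\phi$. By the definition of $\hat u$ we also have
\begin{equation}\label{eq:orbits}
\Psi(U_ax)\subset\widetilde W_a(\Psi x)\qquad(a\in F).
\end{equation}

\subsection{Smoothness of the conjugacy}
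Assume now that $\ta$ is $C^\infty$. We work on $X$. Fix an indivisible root $\chi$, and let $\mathcal L$ be the image under $\Psi$ of the foliation by $U_\chi$-orbits. It is invariant under $\ta$.

\begin{lemma}\label{le:smoothleaves}
The local leaves of $\mathcal L$ are $C^\infty$ discs which depend continuously on the base point in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
By (G2), $U_\chi=U_a\cap U_b$ for some $a,b\in F$. Let $m=\dim U_\chi$. By \eqref{eq:orbits}, the local leaf of $\mathcal L$ at $p$ is a topological $m$-disc inside the local leaves of both $\widetilde W_a$ and $\widetilde W_b$. The tangent spaces of the latter are close to $\mf u_a$ and $\mf u_b$, so they meet in dimension at most $m$. Hence among local defining functions of $\widetilde W_b(p)$ we can select $\dim U_a-m$ whose differentials at $p$ are independent on $\widetilde W_a(p)$. Their common zero set in $\widetilde W_a(p)$ is a smooth $m$-manifold near $p$. By invariance of domain it coincides with the disc near $p$. The size of this neighborhood is locally uniform, because $\Psi^{-1}$ is uniformly continuous. The same selection works for nearby base points, so (H1) and the implicit function theorem give the continuous dependence.
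\end{proof}

Let $\exp_p$ be the Riemannian exponential map of the leaf $\mathcal L(p)$, restricted to a small ball of fixed radius. The transition maps between these charts have uniformly bounded derivatives of each order. For a diffeomorphism $g$ preserving $\mathcal L$ put
\[
g_p=\exp_{gp}^{-1}\circ\, g\circ\exp_p,\qquad m_j(g)=\sup_p\|D^jg_p(0)\|.
\]

\begin{lemma}\label{le:bound}
Let $\mathcal G\subset\ta(B)$ be a family which is equicontinuous along the leaves of $\mathcal L$. Then the maps $g_p$, for $g\in\mathcal G$ and $p\in X$, are defined on a common ball and are bounded there in every $C^r$ norm.
\end{lemma}

\begin{proof}
Equicontinuity gives a common ball. Let $f=\ta(a)$, where $U_\chi\subset U_a$. It contracts $\mathcal L$, so $m_1(f^{-1})\,m_1(f)^r\le\frac12$ for all large $r$. Fix such an $r\ge2$ and put
\[
R=R(g)=\max\bigl(1,\ \max_{1\le j\le r}m_j(g)^{1/j}\bigr).
\]
By changing the center of the chart and using the chain rule, we get $\|D^jg_p\|\le \mathrm{const}\cdot R^j$ on the common ball for $j\le r$. So it suffices to bound $R$.

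Suppose $R\to\infty$ along a sequence in $\mathcal G$. The rescaled maps $t\mapsto g_p(t/R)$ are bounded in $C^r$ on the unit ball. By equicontinuity they tend to $0$ uniformly in $t$ and $p$. By Arzel\`a--Ascoli they tend to $0$ in $C^{r-1}$. Thus $m_j(g)=o(R^j)$ for $j<r$, and so eventually $m_r(g)=R^r$.

Now differentiate the identity $g=f^{-1}gf$ in charts $r$ times. One term contains $D^rg$, and its norm is at most $m_1(f^{-1})\,m_r(g)\,m_1(f)^r$. Every other term is bounded by a constant times a product $m_{j_1}(g)\cdots m_{j_q}(g)$ with all $j_l<r$ and $\sum j_l\le r$. Hence $R^r\le\frac12R^r+o(R^r)$, a contradiction.
\end{proof}

\begin{lemma}\label{le:along}
The map $\Psi$ has continuous derivatives of all orders along the $U_\chi$-orbits.
\end{lemma}

\begin{proof}
Let $i_A$ be the $A$-component of $i$. It is close to the inclusion, so it embeds $\LL\cong\ZZ^2$ discretely. The linear function $\chi\circ i_A$ is bounded on an infinite subset of $\LL$. For $b$ in this subset, the automorphisms $L_b(u)=i(b)ui(b)^{-1}$ of $U_\chi$ lie in a compact set. Taking differences of terms of a convergent sequence, we find $b_n\to\infty$ in $\LL$ with $L_{b_n}\to\id$. Since
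\begin{equation}\label{eq:return}
\ta(b_n)\Psi(ux)=\Psi\bigl(L_{b_n}(u)\,i(b_n)x\bigr),
\end{equation}
Lemma \ref{le:bound} applies to the family $\{\ta(b_n)\}$.

By the Howe--Moore theorem \cite{HM}, the action of $G_0$ on $X$ is mixing, and $i(b_n)$ tends to infinity in $G_0$. So for any $x,x'\in X$ there are $x_n\to x$ with $i(b_n)x_n\to x'$. By \eqref{eq:return}, the maps $\ta(b_n)$ on the local leaves at $\Psi(x_n)$ converge to the map
\[
\Pi_{x,x'}:\Psi(ux)\mapsto\Psi(ux')\qquad(u\in U_\chi\text{ small}).
\]
Hence $\Pi_{x,x'}$ is $C^\infty$, with bounds independent of $x$ and $x'$.

Fix $x$, and let $\kappa$ be a smooth chart of the leaf at $\Psi(x)$. Let $\varrho$ be a smooth probability density on $U_\chi$ supported near $e$, and put
\[
\bar\kappa=\int\varrho(v)\,\kappa\circ\Pi_{x,vx}\,dv .
\]
This map is $C^\infty$. As $v\to e$, the map $\Pi_{x,vx}$ tends to the identity uniformly with bounded $C^2$ norm, hence in $C^1$. So $\bar\kappa$ is again a chart if the support of $\varrho$ is small. By invariance of Haar measure,
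\[
\bar\kappa(\Psi(ux))=\int\varrho(v)\,\kappa(\Psi(uvx))\,dv=\int\varrho(u^{-1}v)\,\kappa(\Psi(vx))\,dv,
\]
which is smooth in $u$. Thus $u\mapsto\Psi(ux)$ is smooth near $e$. Composing with $\Pi_{x,x'}$ shows that $u\mapsto\Psi(ux')$ is smooth near $e$, with bounds independent of $x'$. Since $\Psi$ is continuous, Arzel\`a--Ascoli shows that the derivatives are continuous in $x'$.
\end{proof}

We now use \cite[Theorem 2.1]{KS94}. Suppose that finitely many smooth distributions generate the tangent bundle under Lie brackets, and that for each $j$ the brackets of length at most $j$ span a space of constant dimension. The theorem says that a continuous function with continuous derivatives of all orders along each distribution is $C^\infty$. The tangent distributions of the $U_\chi$-orbits are homogeneous and generate $\mf g$. Therefore $\Psi$ is $C^\infty$.

It remains to show that the Jacobian $J$ of $\Psi$ with respect to Haar measure does not vanish. Let $a\in F$. Translations preserve Haar measure, so for small perturbations the Jacobian of $\ta(a)$ is at least $e^{-\lambda/2}$. The conjugacy equation then gives $|J(x)|\le e^{\lambda n/2}|J(i(na)x)|$, and shows that the zero set of $J$ is invariant under $i(B)$. Also, $i(a)$ contracts $U_a$ at rate at least $\lambda$. If $J(x)=0$ and $u\in U_a$, it follows that
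\[
|J(ux)|\le e^{\lambda n/2}\,\bigl|J(i(na)ux)-J(i(na)x)\bigr|=O(e^{-\lambda n/2}),
\]
because $J$ is Lipschitz. So the zero set is invariant under every $U_a$, and hence under $G$. By Sard's theorem it is not all of $X$, so it is empty. This proves Theorem \ref{th:main}.\qed

\subsection{Proof of Theorem \ref{th:cocycle}}
Using $\Psi$, we regard $\beta$ as a $\Gamma$-invariant cocycle over the translations $i(b)$ of $G$. For $a\in F$ and $u\in U_a$ put
\[
P_a(u,z)=\lim_{n\to\infty}\beta(na,uz)^{-1}\beta(na,z).
\]
By \eqref{eq:orbits}, the H\"older condition and bi-invariance, the distances between consecutive terms decay geometrically, uniformly for $u$ in compact sets. So $P_a$ is continuous, and it tends to $e$ as the H\"older constants tend to zero. The definition gives $P_a(vu,z)=P_a(v,uz)P_a(u,z)$. The cocycle identity and bi-invariance give
\begin{equation}\label{eq:P}
P_a\bigl(i(b)ui(b)^{-1},i(b)z\bigr)=\beta(b,uz)\,P_a(u,z)\,\beta(b,z)^{-1}.
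\end{equation}
If $u\in U_a\cap U_{a'}$, take $b=na'$. The left side tends to $e$, so $P_a(u,z)=P_{a'}(u,z)$. Thus $\hat u(z,t)=(uz,P_a(u,z)t)$ is a unipotent lift on $Z=G\times H$.

This lift commutes with right multiplication by $\Gamma\times H$. Let $S$ be generated by $E$ and the right translations by $H$. Products of the latter with $\sigma(O)$ provide the sets $Q$ in Theorem \ref{th:lift}. So $G$ acts on $Z$, and we define $T$ by $\rho(z)(e,e)=(z,T(z))$. Then
\[
T(uz)=P_a(u,z)T(z),\qquad T(z\gamma)=T(z)T(\gamma)\quad(\gamma\in\Gamma).
\]
By \eqref{eq:section}, $T$ tends to $e$ uniformly on compact sets as the H\"older constants tend to zero. By Lemma \ref{le:small} the homomorphism $T|_\Gamma$ is trivial, so $T$ descends to $X$. Finally, \eqref{eq:P} shows that $T(i(b)z)^{-1}\beta(b,z)T(z)$ is unchanged when $z$ is replaced by $uz$. It is therefore a constant $s(b)$, and $s$ is a homomorphism by the cocycle identity.\qed

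\section{Central extensions generated by root subgroups}\label{sec:algebra}

In this section we prove Theorem \ref{th:lift}. Let $C=\ker\pi$. For an indivisible root $\chi$, let $E_\chi$ be the group generated by $\hat U_\chi$ and $\hat U_{-\chi}$, and let $V^\pm$ be as in (G2). The lift is multiplicative on each of the four groups in (G2), so
\begin{equation}\label{eq:conj}
s\,\hat v\,s^{-1}=\widehat{\pi(s)v\pi(s)^{-1}}\qquad(s\in E_\chi,\ v\in V^+\cup V^-).
\end{equation}

\subsection{Centrality of the kernel}\label{sec:central}

\begin{lemma}\label{le:perfect}
For each $\chi$, the groups $\hat V^+$ and $\hat V^-$ generate $E$. The group $E$ is perfect.
\end{lemma}

\begin{proof}
Let $E'$ be the group they generate. It contains $\hat U_\psi$ for all $\psi\ne\pm\chi$. The space $\mf v^-+[\mf v^-,\mf v^+]+\mf v^+$ is a nonzero ideal, so it equals $\mf g$. Hence the Lie algebras of $U_{\pm\chi}$ are spanned by brackets $[v,v']$ of root vectors $v\in\mf v^+$ and $v'\in\mf v^-$ whose roots add up to a nonzero multiple of $\chi$. These two roots are not proportional, so by (G1) both $v$ and $v'$ lie in one $\mf u_a$. Inside $U_a$, the commutator subgroup of the group generated by $\exp\RR v$ and $\exp\RR v'$ contains $\exp\RR[v,v']$. Therefore $\hat U_{\pm\chi}\subset[E',E']$. So $E'=E$, and since $\chi$ is arbitrary, $E=[E,E]$.
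\end{proof}

It follows that \emph{two automorphisms of $E$ which agree modulo a central subgroup are equal}, because their ratio is a homomorphism from $E$ to an abelian group.

\begin{lemma}\label{le:central}
The group $C$ commutes with $S$.
\end{lemma}

\begin{proof}
Let $C_0$ be the intersection of $C$ with the center of $E$. By \eqref{eq:conj} and Lemma \ref{le:perfect}, $E_\chi\cap C\subset C_0$. We work in $\bar E=E/C_0$, keeping the notation $\hat u$. There $\pi$ maps the image $\bar E_\chi$ of $E_\chi$ isomorphically onto the real rank one group $G_\chi=\langle U_\chi,U_{-\chi}\rangle$.

Let $\mathcal N$ be the group of all $n\in\bar E$ such that $\pi(n)$ normalizes $A$ and
\[
n\,\hat u\,n^{-1}=\widehat{\pi(n)u\pi(n)^{-1}}
\]
for all $u$ in all root subgroups. Every $n\in\bar E_\chi$ such that $\pi(n)$ normalizes $A$ belongs to $\mathcal N$. Indeed, the formula holds on $U_{\pm\chi}$ by injectivity of $\pi$ on $\bar E_\chi$, and on the other root subgroups by \eqref{eq:conj}. In particular, $\mathcal N$ contains an element $n_\chi\in\bar E_\chi$ inducing the reflection in $\chi$. The Bruhat decomposition of $G_\chi$ \cite[Chapter VII]{Kn} and its right translate by $n_\chi^{-1}$ give
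\begin{equation}\label{eq:bruhat}
\bar E_\chi\subset\hat U_\chi\,\mathcal N\,\hat U_\chi,\qquad \bar E_\chi\subset\hat U_\chi\,\mathcal N\,\hat U_{-\chi}.
\end{equation}

Fix $a\in F$, put $U=U_a$, and call the roots occurring in $\mf u_a$ positive. We claim that $\bar E=\hat U\mathcal N\hat U$. Every indivisible root is conjugate to a simple one under the group generated by the simple reflections. So the groups $\bar E_\chi$ with $\chi$ simple generate $\bar E$, and it suffices to show that
\[
\bar E_\chi\hat Un\subset\hat U\mathcal N\hat U\qquad(\chi\text{ simple},\ n\in\mathcal N).
\]
Write $U=U'U_\chi$, where $U'$ is generated by the other positive root subgroups. Both $\hat U_\chi$ and $n_\chi$ normalize $\hat U'$, and hence so does $\bar E_\chi$. Choose the sign so that $n^{-1}\hat U_{\pm\chi}n\subset\hat U$. Then \eqref{eq:bruhat} gives
\[
\bar E_\chi\hat Un=\hat U'\bar E_\chi n\subset\hat U\,\mathcal N n\,(n^{-1}\hat U_{\pm\chi}n)\subset\hat U\mathcal N\hat U,
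\]
as claimed.

Now let $c\in C$, and write its image in $\bar E$ as $\hat un\hat u'$. Then $\pi(n)$ lies in $U$ and normalizes $A$, so $\pi(n)=e$ and $uu'=e$. By the definition of $\mathcal N$, the element $n$ is central in $\bar E$, and so $\hat un\hat u'=n$. Thus conjugation by $c$ is the identity modulo $C_0$, and hence is the identity. So $C$ is central in $E$.

Finally, let $\eta$ satisfy \eqref{eq:normal}, and choose $s\in E$ with $\pi(s)=y(\eta)$. Conjugation by $\eta$ and conjugation by $s$ are automorphisms of $E$ which agree modulo $C$. They are therefore equal, so $\eta$ commutes with $C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lift}}
Let $\bar C$ be the closure of $C$ in $\Homeo(Z)$. It is abelian and commutes with $S$.

We first show that $\bar C$ is locally compact. Fix $p$ and $Q$ as in the theorem. The set of $c\in\bar C$ with $cp\in Qp$ is a closed neighborhood of the identity. Let $c_n$ be a sequence in it, with $c_np=q_np$ and $q_n\in Q$. After passing to a subsequence, $q_n$ converges in $Q$. For $s\in S$ we have
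\[
c_n(sp)=sq_np,\qquad c_n^{-1}(sp)=sq_n^{-1}p .
\]
So $c_n$ and $c_n^{-1}$ converge uniformly on each set $sQp$. The interiors of these sets cover $Z$, since $S$ is transitive. Hence $c_n$ converges in $\Homeo(Z)$, and the neighborhood is compact.

Continuous characters separate the points of a locally compact abelian group. So to prove that $C$ is trivial, it suffices to show that every continuous character $\omega:\bar C\to\TT$ is trivial on $C$. The function
\[
\Omega(g,g')=\omega\bigl(\sigma(g)\sigma(g')\sigma(gg')^{-1}\bigr)
\]
is a continuous $\TT$-valued $2$-cocycle defined near $(e,e)$. Bargmann's theorem \cite{Ba} states that on a semisimple Lie group every such local cocycle is a local coboundary. That is, there is a continuous $\TT$-valued function $t$ such that $\Omega(g,g')=t(gg')t(g)^{-1}t(g')^{-1}$ near $(e,e)$. Consider the central extension
\[
E_\omega=(E\times\TT)/\{(c,\omega(c)^{-1}):c\in C\}
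\]
of $G$ by $\TT$. The map $g\mapsto(\sigma(g),t(g))$ is a local homomorphism from $G$ to $E_\omega$. Since $G$ is simply connected, it extends to a homomorphism of $G$, and this splits the extension. So $E_\omega\cong G\times\TT$. The composite $E\to E_\omega\to\TT$ restricts to $\omega$ on $C$, and it is trivial because $E$ is perfect.

Thus $C$ is trivial and $\pi$ is an isomorphism. Its inverse agrees with $\sigma$ near $e$, so it is continuous.\qed

\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann, \emph{On unitary ray representations of continuous groups}, Ann. of Math. 59 (1954), 1--46.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BM} S. Bochner and D. Montgomery, \emph{Groups of differentiable and real or complex analytic transformations}, Ann. of Math. 46 (1945), 685--694.

\bibitem{D} D. Damjanovi\'c, \emph{Central extensions of simple Lie groups and rigidity of some abelian partially hyperbolic algebraic actions}, J. Mod. Dyn. 1 (2007), 665--688.

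\bibitem{DK1} D. Damjanovi\'c and A. Katok, \emph{Periodic cycle functionals and cocycle rigidity for certain partially hyperbolic $\RR^k$ actions}, Discrete Contin. Dyn. Syst. 13 (2005), 985--1005.

\bibitem{DK2} D. Damjanovi\'c and A. Katok, \emph{Local rigidity of partially hyperbolic actions II: The geometric method and restrictions of Weyl chamber flows on $SL(n,\RR)/\Gamma$}, Int. Math. Res. Not. (2011), 4405--4430.

\bibitem{DSVX} D. Damjanovi\'c, R. Spatzier, K. Vinhage and D. Xu, \emph{The Zimmer program for partially hyperbolic actions}, arXiv:2211.08195.

\bibitem{De} V. Deodhar, \emph{On central extensions of rational points of algebraic groups}, Amer. J. Math. 100 (1978), 303--386.

\bibitem{GPS} M. Grayson, C. Pugh and M. Shub, \emph{Stably ergodic diffeomorphisms}, Ann. of Math. 140 (1994), 295--329.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

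\bibitem{HM} R. Howe and C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem{KS94} A. Katok and R. Spatzier, \emph{Subelliptic estimates of polynomial differential operators and applications to rigidity of abelian actions}, Math. Res. Lett. 1 (1994), 193--202.

\bibitem{KS97} A. Katok and R. Spatzier, \emph{Differential rigidity of Anosov actions of higher rank abelian groups and algebraic lattice actions}, Proc. Steklov Inst. Math. 216 (1997), 287--314.

\bibitem{Kn} A. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{PSW} C. Pugh, M. Shub and A. Wilkinson, \emph{H\"older foliations, revisited}, J. Mod. Dyn. 6 (2012), 79--120; arXiv:1112.2646.

\bibitem{St} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem{V} K. Vinhage, \emph{On the rigidity of Weyl chamber flows and Schur multipliers as topological groups}, J. Mod. Dyn. 9 (2015), 25--49; arXiv:1312.4898.

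\bibitem{VW} K. Vinhage and Z. J. Wang, \emph{Local rigidity of higher rank homogeneous abelian actions: a complete solution via the geometric method}, Geom. Dedicata 200 (2019), 385--439; arXiv:1510.00848.

\bibitem{W} Z. Wang, \emph{Local rigidity of partially hyperbolic actions}, arXiv:0910.5038.

\bibitem{Z} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
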